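\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Su}{\mathbb S^1}
\newcommand{\dS}{d_{\mathbb S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mul}{mul}
\DeclareMathOperator{\smul}{smul}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the singular planar Plateau problem for continuous curves}
\author{Claude}
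\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma:\Su\to\R^2$ be a continuous curve, with no assumption on its length, on its self-intersections or on the measure of its image. We compute
\[
\A(\gamma):=\inf\{L(u)\mid u\in C^0(D;\R^2),\ u=\gamma\text{ on }\Su\},
\]
where $D$ is the closed unit disk and $L$ is the Lebesgue area, from the words spelled by $\gamma$ in finitely punctured planes. If the image of $\gamma$ is negligible, the formula proved by Caroccia and Scala for Lipschitz curves remains true. Otherwise it can fail, and we give a formula that holds in all cases. The infimum is attained by a map which has the modulus of continuity of $\gamma$, up to a constant factor. These results extend to finitely many curves spanned by a compact surface of any prescribed topological type.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^2$ be the closed unit disk and $\Su=\partial D$. For a Lipschitz curve $\gamma:\Su\to\R^2$, injective or not, the singular planar Plateau problem asks for the infimum of
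\[
A(u):=\int_D|\det\nabla u|\,dx
\]
over the Lipschitz extensions $u:D\to\R^2$ of $\gamma$. We study this problem for curves that are only continuous. The area of a continuous map is understood in the sense of Lebesgue,
\begin{equation}\label{eq:lebesgue}
L(u):=\inf\Big\{\liminf_{j\to\infty}A(v_j)\ \Big|\ v_j\text{ Lipschitz},\ v_j\to u\text{ uniformly}\Big\},
\end{equation}
and the quantity to be computed is
\begin{equation}\label{eq:problem}
\A(\gamma):=\inf\{L(u)\mid u\in C^0(D;\R^2),\ u=\gamma\text{ on }\Su\}\in[0,\infty].
\end{equation}
We will see that the two problems have the same value on Lipschitz curves, and that \eqref{eq:problem} is the lower semicontinuous envelope of the Lipschitz problem under uniform convergence of the curves.

The existence of least area disks spanning self-intersecting curves was proved by Hass \cite{Hass} in the class of continuous maps. Creutz \cite{Creutz} found Sobolev solutions for rectifiable curves; see \cite{CF} for other topological types. Recently Lytchak and Stadler \cite{LS} showed that a Lipschitz curve in $\R^n$ bounds a Lipschitz least area disk, whose Lipschitz constant is at most $5$ times that of the curve.

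In the plane the value of the problem is of a combinatorial nature. Let $\Gamma:=\gamma(\Su)$ and let $P=\{P_1,\dots,P_n\}$ be disjoint from $\Gamma$. The curve spells a word in the free generators $\sigma_1,\dots,\sigma_n$ of $\pi_1(\R^2\setminus P)$. Denote by $\Ad(\gamma;P)$ the set of strings $(k_1,\dots,k_n)\in\N^n$ such that this word is a product of conjugates of the $\sigma_i^{\pm1}$, with at most $k_i$ factors of index $i$. Now let $U_1,U_2,\dots$ be the bounded connected components of $\R^2\setminus\Gamma$, choose $P_i\in U_i$, and set
\[
\A^n(\gamma):=\min\Big\{\sum_{i=1}^nk_i|U_i|\ \Big|\ (k_1,\dots,k_n)\in\Ad(\gamma;\{P_1,\dots,P_n\})\Big\}.
\]
Caroccia and Scala \cite{CS} proved that
\begin{equation}\label{eq:CS}
\A(\gamma)=\lim_n\A^n(\gamma)\qquad\text{for every Lipschitz curve }\gamma,
\end{equation}
where the limit is the last term if the components are finitely many. For piecewise smooth curves with finitely many components this formula, and its analogue for annuli, go back to Nie \cite{Nie}; see also \cite{CFMMW}. An application of \eqref{eq:CS} to the relaxation of polyconvex functionals is given in \cite{MS}.

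Our first result is that \eqref{eq:CS} needs no bound on the length. It is enough that $\Gamma$ is negligible, which is the case for all H\"older curves of exponent larger than $1/2$.

\begin{theorem}\label{thm:intro1}
Let $\gamma:\Su\to\R^2$ be a continuous curve with $|\Gamma|=0$. Then
\[
\A(\gamma)=\lim_n\A^n(\gamma)=\min\Big\{\sum_{i\geq1}k_i|U_i|\ \Big|\ (k_1,\dots,k_n)\in\Ad(\gamma;\{P_1,\dots,P_n\})\text{ for all }n\Big\}.
\]
If this value is finite, then for every sequence $(k_i)$ attaining the minimum there is a minimizer of \eqref{eq:problem} which covers almost every point of $U_i$ exactly $k_i$ times, for all $i$.
\end{theorem}

When $|\Gamma|>0$ the formula can fail, even with only two bounded components. Let $\gamma$ run counterclockwise along a Jordan curve, and then counterclockwise along a second Jordan curve $J$ which touches the first one from inside at one point. If $U_2$ is the interior of $J$, the right-hand side of \eqref{eq:CS} is $|U_1|+2|U_2|$, whereas (Proposition \ref{prop:example})
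\[
\A(\gamma)=|U_1|+2|U_2|+|J|.
\]
The inner loop contributes its whole measure, while the outer one contributes nothing.

To detect this we allow punctures on the curve. A passage of $\gamma$ through $P_i$ is recorded by a symbol $\sigma_i^*$, which may be replaced by any power of $\sigma_i$, and $\Ad(\gamma;P)$ collects the strings obtained from all such replacements. In the example, two punctures on $J$ give $\sigma_1\sigma_2\sigma_1^*\sigma_2^*$. No choice of the exponents makes this word trivial, so at least one of the two points has to be covered. We call a function $k:\R^2\to\N\cup\{\infty\}$ \emph{admissible} if $k|_P\in\Ad(\gamma;P)$ for every finite set $P$ on which $k$ is finite. We also let $\|\gamma\|_P$ be the least value of $k_1+\dots+k_n$ on $\Ad(\gamma;P)$.

\begin{theorem}\label{thm:intro2}
Let $\gamma:\Su\to\R^2$ be any continuous curve and let $Q\supset\Gamma$ be a closed square. Then
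\[
\A(\gamma)=\min\Big\{\int_{\R^2}k\,dz\ \Big|\ k\text{ Borel and admissible}\Big\}
=\lim_{h\to0^+}h^2\min_{\xi\in\R^2}\|\gamma\|_{Q\cap(\xi+h\Z^2)}.
\]
If $\omega$ is a concave modulus of continuity of $\gamma$, then \eqref{eq:problem} has a minimizer with modulus of continuity $\frac{\pi}{\sqrt2}\,\omega$.
\end{theorem}

In particular a H\"older curve bounds a least area disk with the same H\"older exponent. For Lipschitz curves in the plane, the factor $5$ of \cite{LS} is replaced by $\pi/\sqrt2$.

Both results come from a pointwise statement, Theorem \ref{thm:mult}: \emph{a function $k$ is admissible if and only if it is an upper bound for the stable multiplicity of some continuous extension of $\gamma$}. We prove this, together with the formulas above, with $D$ replaced by any compact connected surface with boundary, orientable or not. The case of several curves and of higher genus is therefore included.

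The lower bound rests on the observation, found in \cite{MRZ,Nie,CS}, that the preimages of the punctures factorize the word of $\gamma$. The difficulty is the upper bound. In \cite{CS} one passes from finitely to infinitely many components by approximating the curve, and the error is estimated by the uniform distance times the length. Here this estimate is not available, and we use compactness instead. Given a smooth map $v=(v^1,v^2)$ on $D$, we replace the level curves of $v^1$ by the chords with the same endpoints, and we do the same, independently, for $v^2$. Two chords cross only if the original curves meet, so the multiplicity does not increase. Moreover the modulus of continuity of the new map is controlled by that of its boundary values. All the problems with finitely many punctures can then be solved in one compact set of maps, and the finite intersection property gives a map that solves them simultaneously.

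Some ingredients have a history in other contexts. Null-homotopies of wild loops are built from non-crossing families of geodesics of the disk in \cite{CC,FZ}. Our estimate of the modulus is carried out on the hemisphere, which was used as a domain for Lipschitz extensions of closed curves in \cite{CreutzH}. To reduce a general surface to the disk we cut along preimages of arcs, as in Culler's treatment of equations in free groups \cite{Culler}.

\smallskip
\textbf{Organization of the paper.} Section \ref{sec:prelim} introduces the stable multiplicity and the admissible functions, and contains the complete statements, Theorems \ref{thm:mult} and \ref{thm:area}, of which Theorem \ref{thm:intro2} is a special case. They are proved in Section \ref{sec:proof}. Section \ref{sec:null} contains the proof of Theorem \ref{thm:intro1} and the example described above.

\section{Preliminaries and main statements}\label{sec:prelim}

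Throughout, $\Sigma$ is a compact connected smooth surface with non-empty boundary, endowed with a Riemannian distance $d$. The disk $D$ carries the Euclidean distance. A \emph{boundary datum} is a continuous map $\gamma:\partial\Sigma\to\R^2$. Its image is denoted by $\Gamma$, and a \emph{filling} of $\gamma$ is a continuous extension $u=(u^1,u^2):\Sigma\to\R^2$. We define $A$ and $L$ on $\Sigma$ as in the Introduction, and we set
\[
\A_\Sigma(\gamma):=\inf\{L(u)\mid u\text{ is a filling of }\gamma\}.
\]
We write $\N=\{0,1,\dots\}$ and $\overline\N=\N\cup\{\infty\}$.

A \emph{modulus} is a continuous, non-decreasing, concave function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. It satisfies $\omega(Cr)\leq C\omega(r)$ for $C\geq1$. A map $u$ is \emph{$\omega$-continuous} if $|u(x)-u(y)|\leq\omega(d(x,y))$ for all $x,y$ in its domain. On a compact domain every continuous map has a modulus, and the terms of a uniformly convergent sequence of continuous maps have a common one.

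\subsection{Stable multiplicity and Lebesgue area}

For $u\in C^0(\Sigma;\R^2)$ let $\mul(u,z):=\#u^{-1}(z)$. If $u$ is Lipschitz, the area formula gives $A(u)=\int_{\R^2}\mul(u,z)\,dz$. When we say that $z$ is a \emph{regular value} of a smooth map $v$, we include the condition $z\notin v(\partial\Sigma)$. Regular values form an open set of full measure, on which $\mul(v,\cdot)$ is locally constant.

Let $x$ be an interior point of $\Sigma$ which is isolated in $u^{-1}(z)$. The \emph{index} of $u$ at $x$ is the winding number around $z$ of the image of a small circle around $x$. It is defined up to sign.

\begin{definition}
A point $z$ is a \emph{simple value} of $u\in C^0(\Sigma;\R^2)$ if $z\notin u(\partial\Sigma)$, the set $u^{-1}(z)$ is finite, and each of its points has index $0$ or $\pm1$. The \emph{stable multiplicity} $\smul(u,z)$ is the least $k\in\N$ such that $u$ is a uniform limit of maps having $z$ as a simple value with at most $k$ preimages. If there is no such $k$, we set $\smul(u,z)=\infty$.
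\end{definition}

Regular values are simple, and $\smul(u,z)\leq\mul(u,z)$ at every simple value. The stable multiplicity is not affected by homeomorphisms of the domain.

\begin{remark}\label{rem:index}
Let $x$ be an interior point which is isolated in $u^{-1}(z)$, where $z=(s,t)$. If the small circles around $x$ meet $\{u^1=s\}$ in exactly two points, then the index at $x$ is $0$ or $\pm1$. Indeed each of the two arcs is mapped into a closed half-plane with $z$ on its boundary, so the argument of $u-z$ changes by at most $\pi$ along it.
\end{remark}

\begin{lemma}\label{lem:smul}
The stable multiplicity has the following properties.
\begin{itemize}
\item[(a)] The function $(u,z)\mapsto\smul(u,z)$ is lower semicontinuous on $C^0(\Sigma;\R^2)\times\R^2$.
\item[(b)] Let $P_1,\dots,P_n$ be distinct points with $\smul(u,P_i)\leq k_i<\infty$. Then $u$ is a uniform limit of smooth maps for which every $P_i$ is a regular value with at most $k_i$ preimages.
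\item[(c)] Let $u:\Sigma\to\R^2$ and $u':\Sigma'\to\R^2$ be continuous. Let $V\supset u^{-1}(z)$ and $V'\supset(u')^{-1}(z)$ be open sets disjoint from the boundaries. If $u'=u\circ\phi$ on $V'$ for a homeomorphism $\phi:V'\to V$, then $\smul(u',z)=\smul(u,z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $\{u\mid\smul(u,0)\leq k\}$ is by definition a closure, and $\smul(u,z)=\smul(u-z,0)$.

(b) Suppose first that $n=1$. We may assume that $P_1$ is a simple value of $u$ with at most $k_1$ preimages. Given $\eps>0$, take small disjoint closed coordinate disks $E$ centered at the preimages, with $u(E)\subset B_\eps(P_1)$. The loop $u|_{\partial E}$ is homotopic in $B_\eps(P_1)\setminus\{P_1\}$ either to a constant or to a round circle around $P_1$ run once. So we can redefine $u$ inside $E$, with values in $B_\eps(P_1)$, in such a way that it either omits $P_1$, or takes this value only at the center and is affine and invertible near it. A sufficiently close smooth approximation, which leaves the map unchanged near these centers, has the required properties.

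For general $n$, choose $\rho>0$ such that the balls $B_{2\rho}(P_i)$ are disjoint. Let $\chi:\R^2\to[0,1]$ be smooth, equal to $1$ on $B_\rho(0)$ and supported in $B_{2\rho}(0)$. Let $v_i$ be an approximation of $u$ as above for the single point $P_i$, and let $w$ be any smooth approximation of $u$, all so close to $u$ that $|v_i-w|<\rho$. Set
\begin{equation}\label{eq:cutoff}
v:=w+\sum_{i=1}^n\chi(w-P_i)(v_i-w).
\end{equation}
Since $|v-w|\leq\max_i|v_i-w|<\rho$, the set $v^{-1}(P_i)$ lies in the open set $\{|w-P_i|<\rho\}$, where $v=v_i$.

(c) Take $\rho$ so small that $\{|u'-z|\leq2\rho\}\subset V'$, and $\chi$ as before. Given $v$ with $|v-u|<\rho$, define $v':=u'+\chi(u'-z)(v\circ\phi-u')$ on $V'$ and $v':=u'$ elsewhere. Then $\|v'-u'\|_\infty\leq\|v-u\|_\infty$, and $v'=v\circ\phi$ near $(v')^{-1}(z)$. Hence $\smul(u',z)\leq\smul(u,z)$, and we conclude by symmetry.
\end{proof}

The next statement is a form of a classical theorem of area theory, see \cite{Rado,Federer}. We give the proof for the definition adopted here.

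\begin{prop}\label{prop:lebesgue}
For every $u\in C^0(\Sigma;\R^2)$,
\[
L(u)=\int_{\R^2}\smul(u,z)\,dz.
\]
In particular $L$ is lower semicontinuous. If $u$ is Lipschitz, then $L(u)=A(u)$.
\end{prop}

\begin{proof}
Let $v$ be Lipschitz. For almost every $z$ the set $v^{-1}(z)$ consists of finitely many interior points, at which $v$ has an invertible differential. These points have index $\pm1$. So $z$ is a simple value, and every map close to $v$ takes the value $z$ near each of them. Thus $\smul(v,\cdot)=\mul(v,\cdot)$ almost everywhere, and $A(v)=\int\smul(v,z)\,dz$. By Lemma \ref{lem:smul}(a) and Fatou's lemma, $I(u):=\int\smul(u,z)\,dz$ is lower semicontinuous. Hence $I(u)\leq L(u)$ for all continuous $u$.

Conversely, let $I(u)<\infty$ and $h>0$. By averaging over $\xi\in[0,h)^2$ we find a lattice $\Lambda=\xi+h\Z^2$ with $h^2\sum_{z\in\Lambda}\smul(u,z)\leq I(u)$. Apply Lemma \ref{lem:smul}(b) to the points of $\Lambda$ within distance $h$ of $u(\Sigma)$. We get a smooth $v$ with $|v-u|<h$, for which every $z\in\Lambda$ is a regular value with $\mul(v,z)\leq\smul(u,z)$. Tile the plane by the squares of side $h$ centered at the points of $\Lambda$. Choose $\lambda\in(0,1)$ such that $\mul(v,\cdot)$ is constant on each of the concentric squares of side $\lambda h$. Let $\Theta:\R^2\to\R^2$ be the Lipschitz map which dilates each small square onto its tile, and projects the rest of the tile radially onto its boundary. Then $|\Theta\circ v-u|\leq2h$ and
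\[
A(\Theta\circ v)=h^2\sum_{z\in\Lambda}\mul(v,z)\leq I(u).
\]
Letting $h\to0$ we obtain $L(u)\leq I(u)$.
\end{proof}

\subsection{Words of a continuous curve}\label{sec:words}

Let $P=\{P_1,\dots,P_n\}\subset\R^2$ be a finite set, which may meet $\Gamma$. Choose a \emph{center} $o\notin P$ which is not collinear with two points of $P$, and define
\[
R_i:=\{o+t(P_i-o)\mid t\geq1\},\qquad O:=\R^2\setminus\bigcup_{i=1}^nR_i,\qquad O_i:=O\cup R_i.
\]
The half-lines $R_i$ are disjoint, and the sets $O$, $O_i$ are open and star-shaped with respect to $o$. The group $F(n):=\pi_1(\R^2\setminus P,o)$ is free on $\sigma_1,\dots,\sigma_n$, where $\sigma_i$ is the counterclockwise generator of $\pi_1(O_i\setminus\{P_i\},o)\cong\Z$.

\begin{definition}
For $w\in F(n)$, let $\Ad(w)$ be the set of $(k_1,\dots,k_n)\in\N^n$ such that $w$ is a product of conjugates of the elements $\sigma_i^{\pm1}$, with at most $k_i$ factors of index $i$ for each $i$.
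\end{definition}

In \cite{CS} the number of factors of index $i$ is exactly $k_i$. This makes no difference in the minimum problems.

Let $S$ be a boundary circle of $\Sigma$. The sets $O_i$ cover the plane, and any two of them intersect in $O$. If $\gamma(S)$ lies in a single $O_{i_1}$, we set $r=1$ and $I_1=S$. Otherwise we divide $S$ into consecutive closed arcs $I_1,\dots,I_r$ with $\gamma(I_l)\subset O_{i_l}$. After merging neighboring arcs with the same index, all the endpoints are mapped into $O$. If $P_{i_l}\in\gamma(I_l)$ we set $m_l:=*$. Otherwise $m_l\in\Z$ is the winding number around $P_{i_l}$ of the path $\gamma|_{I_l}$, closed if necessary by two segments through $o$. The expression
\[
\sigma_{i_1}^{m_1}\cdots\sigma_{i_r}^{m_r}
\]
is the \emph{pattern} of $\gamma|_S$. A \emph{word of} $\gamma|_S$ is any conjugate of an element of $F(n)$ obtained by replacing the symbols $*$ with integers, chosen independently. If $\gamma(S)\cap P=\varnothing$, the words of $\gamma|_S$ form the conjugacy class that represents its free homotopy class.

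Let $S_1,\dots,S_b$ be the boundary circles of $\Sigma$. If $\Sigma$ is orientable of genus $g$, we orient them as the boundary of $\Sigma$ and let $H_\Sigma\subset F(n)$ be the set of products of $g$ commutators. If $\Sigma$ is non-orientable with $g$ cross-caps, we orient them arbitrarily and let $H_\Sigma$ be the set of products of $g$ squares. In particular $H_D=\{1\}$.

\begin{definition}
We set
\[
\Ad_\Sigma(\gamma;P):=\bigcup\big\{\Ad(w_1\cdots w_b\,c)\ \big|\ w_l\text{ is a word of }\gamma|_{S_l},\ c\in H_\Sigma\big\},
\]
and $\|\gamma\|_P:=\min\{k_1+\dots+k_n\mid k\in\Ad_\Sigma(\gamma;P)\}$. A function $k:\R^2\to\overline\N$ is \emph{admissible} for $\gamma$ if $k|_P\in\Ad_\Sigma(\gamma;P)$ for every finite set $P\subset\{k<\infty\}$.
\end{definition}

For $P=\varnothing$ there is no condition, and $\|\gamma\|_P=0$. By Lemma \ref{lem:words} below, these notions depend neither on the center nor on the subdivisions.

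\begin{remark}
For $\Sigma=D$ the number $\|\gamma\|_P$ is obtained from the pattern by a finite computation. By \cite[Section 2]{Nie}, the least value of $k_1+\dots+k_n$ on $\Ad(w)$ is the least number of letters left unmatched by a non-crossing matching of mutually inverse letters, in any spelling of $w$. Letters coming from the symbols $*$ can be dropped if they are unmatched or matched with each other. So it is enough to try exponents of absolute value at most $\sum_{m_l\neq*}|m_l|$.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{thm:mult}
There is a constant $C=C(\Sigma)$ with the following property. Let $\gamma:\partial\Sigma\to\R^2$ be $\omega$-continuous and let $k:\R^2\to\overline\N$. The following are equivalent:
\begin{itemize}
\item[(i)] $k$ is admissible for $\gamma$;
\item[(ii)] there is a filling $u$ of $\gamma$ with $\smul(u,z)\leq k(z)$ for every $z\in\R^2$;
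\item[(iii)] there is a $C\omega$-continuous filling with the property in {\rm(ii)}.
\end{itemize}
Suppose that $\Sigma=D$ and that $\omega^1,\omega^2$ are moduli of $\gamma^1,\gamma^2$ for the angular distance on $\Su$. Then the filling in {\rm(ii)} can be chosen so that
\begin{equation}\label{eq:modulus}
|u^l(x)-u^l(y)|\leq\omega^l\big(\tfrac\pi2|x-y|\big)\qquad\text{for all }x,y\in D,\ l=1,2.
\end{equation}
In particular one can take $C(D)=\pi/\sqrt2$.
\end{theorem}

The constant $\pi/2$ in \eqref{eq:modulus} cannot be lowered: take $\gamma^1(e^{it})=|t|$ for $|t|\leq\pi$, $\omega^1(r)=r$, and $x=-y=(1,0)$. We do not claim that $\pi/\sqrt2$ is optimal.

\begin{theorem}\label{thm:area}
Let $\gamma:\partial\Sigma\to\R^2$ be continuous and let $Q\supset\Gamma$ be a closed square. Then
\begin{align}
\A_\Sigma(\gamma)&=\min\Big\{\int_{\R^2}k\,dz\ \Big|\ k\text{ Borel and admissible for }\gamma\Big\}\label{eq:integral}\\
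&=\lim_{h\to0^+}h^2\min_{\xi\in\R^2}\|\gamma\|_{Q\cap(\xi+h\Z^2)}.\label{eq:lattice}
\end{align}
If $\gamma$ is $\omega$-continuous, then $\A_\Sigma(\gamma)=L(u)$ for a $C(\Sigma)\omega$-continuous filling $u$. In particular, for Lipschitz $\gamma$ the number $\A_\Sigma(\gamma)$ is the minimum of $A$ over the Lipschitz fillings. Finally, for every continuous $\gamma$,
\begin{equation}\label{eq:relax}
\A_\Sigma(\gamma)=\inf\Big\{\liminf_{j\to\infty}\A_\Sigma(\gamma_j)\ \Big|\ \gamma_j\text{ Lipschitz},\ \gamma_j\to\gamma\text{ uniformly}\Big\}.
\end{equation}
\end{theorem}

\subsection{Multiplicity and words}

Before the proofs we translate the sets $\Ad_\Sigma(\gamma;P)$ into statements about maps. We say that $u\in C^0(\Sigma;\R^2)$ is \emph{of type $k\in\N^n$ over $P$} if each $P_i$ is a simple value of $u$ with at most $k_i$ preimages.

\begin{lemma}\label{lem:words}
Let $\gamma$ be a boundary datum, $P=\{P_1,\dots,P_n\}$ and $k\in\N^n$.
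\begin{itemize}
\item[(a)] Let $P\cap\Gamma=\varnothing$. Then $k\in\Ad_\Sigma(\gamma;P)$ if and only if $\gamma$ has a filling of type $k$ over $P$. This filling can be chosen to be a local homeomorphism near each preimage of $P$.
\item[(b)] In general, $k\in\Ad_\Sigma(\gamma;P)$ if and only if there are maps $v_j$ of type $k$ over $P$ with $v_j\to\gamma$ uniformly on $\partial\Sigma$. These maps can be chosen smooth, with all the $P_i$ as regular values.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\Sigma_0$ be obtained from $\Sigma$ by removing $N$ small open disks. By the classification of surfaces, $\pi_1(\Sigma_0)$ has a presentation with the single relation
\[
s_1\cdots s_b\,q=t_1\cdots t_N.
\]
Here the generator $s_l$ is freely homotopic to $S_l$, the generators $t_j$ are freely homotopic to the new boundary circles, and $q$ is the standard product of $g$ commutators, or of $g$ squares, of the remaining generators.

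Let $u$ be a filling of type $k$, and center the disks at the points of $u^{-1}(P)$. The homomorphism $\pi_1(\Sigma_0)\to F(n)$ induced by $u$ sends $s_l$ to a word of $\gamma|_{S_l}$ and $q$ into $H_\Sigma$. If the $j$-th disk surrounds a preimage of $P_i$, it sends $t_j$ to $1$ or to a conjugate of $\sigma_i^{\pm1}$. Hence $k\in\Ad_\Sigma(\gamma;P)$.

Conversely, a factorization of $w_1\cdots w_bc$ into $N$ conjugates of the $\sigma_i^{\pm1}$ defines a homomorphism $\pi_1(\Sigma_0)\to F(n)$. Since $\Sigma_0$ is homotopy equivalent to a graph, this homomorphism is induced by a continuous map $\Sigma_0\to\R^2\setminus P$. After a modification in a collar of $\partial\Sigma_0$, the map equals $\gamma$ on $\partial\Sigma$ and sends each new boundary circle homeomorphically onto a small circle around the corresponding $P_i$. We extend it to the removed disks by homeomorphisms.

(b) Let $\gamma'$ be a boundary datum which avoids $P$ and is sufficiently close to $\gamma$. The subdivisions chosen for $\gamma$ can be used for $\gamma'$, and the exponents $m_l\neq*$ do not change. Thus the words of $\gamma'$ are words of $\gamma$, and $\Ad_\Sigma(\gamma';P)\subset\Ad_\Sigma(\gamma;P)$. Together with (a), this proves that the condition is sufficient.

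Now let $k\in\Ad_\Sigma(\gamma;P)$, and fix values of the symbols $*$ which witness this. Approximate $\gamma$ within $\eps$ by polygonal curves avoiding $P$. On an arc $I_l$ with $m_l=*$, the approximation passes within $\eps$ of $P_{i_l}$. There we insert turns around $P_{i_l}$, inside $B_{2\eps}(P_{i_l})$ and on a very short parameter interval, so that the exponent takes the prescribed value. This gives data $\gamma_j\to\gamma$ which avoid $P$ and satisfy $k\in\Ad_\Sigma(\gamma_j;P)$. We fill them by (a), and we smooth the fillings by Lemma \ref{lem:smul}(b).
\end{proof}

It follows from (b) that a string in $\Ad_\Sigma(\gamma;P)$ restricts to a string in $\Ad_\Sigma(\gamma;P')$ whenever $P'\subset P$. It also follows that $\Ad_\Sigma(\theta\circ\gamma;\theta(P))=\Ad_\Sigma(\gamma;P)$ for every homeomorphism $\theta$ of $\R^2$.

\section{Proof of Theorems \ref{thm:mult} and \ref{thm:area}}\label{sec:proof}

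\subsection{Lower bound}

\begin{prop}\label{prop:lower}
If $u$ is a filling of $\gamma$, then every function $k:\R^2\to\overline\N$ with $k\geq\smul(u,\cdot)$ is admissible for $\gamma$.
\end{prop}

\begin{proof}
Let $P\subset\{k<\infty\}$ be finite. By Lemma \ref{lem:smul}(b), $u$ is a uniform limit of maps of type $k|_P$ over $P$. Lemma \ref{lem:words}(b) then gives $k|_P\in\Ad_\Sigma(\gamma;P)$.
\end{proof}

This is the implication (ii)$\Rightarrow$(i) of Theorem \ref{thm:mult}. Since (iii)$\Rightarrow$(ii) is trivial, it remains to construct a filling from an admissible function.

\subsection{Upper bound for the disk}

Let $f:D\to\R$ be smooth. For $y\in D$ let $K(y)$ be the connected component of $\{f=f(y)\}$ containing $y$. The sets $K(a)\cap\Su$, with $a\in\Su$, are compact and form a partition of $\Su$. We call them the \emph{classes} of $f$. For $x\in D$ we write $\widehat x:=(x,\sqrt{1-|x|^2})$ for the point of the upper unit hemisphere above $x$. We denote by $\dS$ the geodesic distance of the unit sphere, which restricts to the angular distance on $\Su$.

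\begin{lemma}\label{lem:hulls}
Let $f:D\to\R$ be smooth.
\begin{itemize}
\item[(a)] If $S\neq S'$ are classes, $x\in\conv S$ and $x'\in\conv S'$, then $\dS(\widehat x,\widehat x')\geq\dS(S,S')>0$.
\item[(b)] The convex hulls of the classes cover $D$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Two disjoint continua in $D$ cannot contain interlaced pairs of points of $\Su$. Hence $S'$ lies in one component of $\Su\setminus S$, and there are disjoint closed arcs $I\supset S$ and $I'\supset S'$, possibly reduced to points, with endpoints in $S$ and in $S'$ respectively. Let $c,c'$ be their midpoints and $2\rho,2\rho'$ their lengths. A shortest arc from $c$ to $c'$ consists of one half of $I$, an arc joining $S$ to $S'$, and one half of $I'$. Therefore
\[
\dS(c,c')\geq\rho+\dS(S,S')+\rho'.
\]
We have $a\cdot c\geq\cos\rho$ for all $a\in S$. By convexity $x\cdot c\geq\cos\rho$, that is, $\dS(\widehat x,c)\leq\rho$. In the same way $\dS(\widehat x',c')\leq\rho'$, and the triangle inequality gives (a).

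(b) \textit{Step 1:} We assign a class $S(y)$ to every $y\in D$, in such a way that $a\in S(a)$ for $a\in\Su$ and the set $\{(y,a)\mid a\in S(y)\}$ is closed.

Let $F$ be the set of those $y$ for which $K(y)$ meets $\Su$, and put $S(y):=K(y)\cap\Su$ for $y\in F$. Suppose that $y_j\in F$, $a_j\in S(y_j)$ and $(y_j,a_j)\to(y,a)$. A subsequence of $K(y_j)$ converges in the Hausdorff distance to a continuum which contains $y$ and $a$, and on which $f$ is constant. So $y\in F$ and $a\in S(y)$. In particular $F$ is closed. It is also connected, and it contains $\Su$.

Let $W$ be a component of $D\setminus F$. Since $W$ is a complementary domain of a planar continuum, its boundary $\partial W\subset F$ is connected. We claim that $f$ is constant on $\partial W$. Otherwise there are $p,q\in\partial W$ and a number $r$, which is not a critical value of $f$ or of $f|_{\Su}$, with $f(p)<r<f(q)$. The set $\{f=r\}$ is a finite disjoint union of circles and of arcs with endpoints on $\Su$. A generic path from $p$ to $q$ crosses it an odd number of times, so one of its components, say $K$, separates $p$ from $q$. The connected set $K(p)\cup\Su\cup K(q)$ must meet $K$, and it can do so only on $\Su$. Hence $K\subset F$. But then the connected set $W\cup\{p,q\}$ misses $K$, a contradiction.

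Consequently all the points of $\partial W$ have the same class, and we assign this class to every $y\in W$. To check closedness, let $a_j\in S(y_j)$ and $(y_j,a_j)\to(y,a)$. If $y\notin F$, then $S(y_j)=S(y)$ for large $j$. If $y\in F$, let $y_j'$ be the first point of $F$ on the segment from $y_j$ to $y$. Then $S(y_j')=S(y_j)$ and $y_j'\to y$. In both cases $a\in S(y)$.

\textit{Step 2:} Suppose that $x\in D$ lies in none of the convex hulls. Then $x\notin\Su$, and for each $y\in D$ there is a vector $e_y$ with $e_y\cdot(a-x)>0$ for all $a\in S(y)$. By Step 1 the same vector works for all points near $y$. A partition of unity gives a continuous field $e:D\to\R^2$ with
\[
e(y)\cdot(a-x)>0\qquad\text{for all }y\in D,\ a\in S(y).
\]
This field never vanishes. On the other hand $e(a)\cdot(a-x)>0$ on $\Su$, so $e|_{\Su}$ has winding number one around the origin. This is impossible.
\end{proof}

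By Lemma \ref{lem:hulls} the convex hulls of the classes form a partition of $D$. We define the \emph{straightening} $f^\sharp:D\to\R$ to be equal, on $\conv S$, to the value of $f$ on $S$. Then $f^\sharp=f$ on $\Su$. If $\omega$ is a modulus of $f|_{\Su}$ for the angular distance, Lemma \ref{lem:hulls}(a) gives
\[
|f^\sharp(x)-f^\sharp(y)|\leq\omega\big(\dS(\widehat x,\widehat y)\big).
\]
In particular $f^\sharp$ is continuous. Let $T:D\to D$ be the homeomorphism $T(re^{it}):=\sin(\pi r/2)e^{it}$, which is the identity on $\Su$. The map $x\mapsto\widehat{T(x)}$ stretches radial vectors by $\pi/2$ and tangential vectors by $\sin(\pi r/2)/r\leq\pi/2$, and it keeps them orthogonal. So it is $\frac\pi2$-Lipschitz for $\dS$, and
\begin{equation}\label{eq:sharp}
|f^\sharp(T(x))-f^\sharp(T(y))|\leq\omega\big(\tfrac\pi2|x-y|\big)\qquad\text{for all }x,y\in D.
\end{equation}

For a smooth map $v=(f,g):D\to\R^2$ we set $v^\sharp:=(f^\sharp,g^\sharp)$.

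\begin{prop}\label{prop:straight}
If $z$ is a regular value of the smooth map $v:D\to\R^2$, then
\[
\smul(v^\sharp,z)\leq\mul(v,z).
\]
\end{prop}

\begin{proof}
The function $\mul(v,\cdot)$ is constant near $z$, and $\smul(v^\sharp,\cdot)$ is lower semicontinuous. By Sard's theorem we may therefore assume that $z=(s,t)$, where $s$ is not a critical value of $f$ or $f|_{\Su}$, and $t$ is not a critical value of $g$ or $g|_{\Su}$.

The components of $\{f=s\}$ which meet $\Su$ are then finitely many arcs, each meeting $\Su$ exactly at its two endpoints. The set $\{f^\sharp=s\}$ is the disjoint union of the corresponding chords. The same holds for $g$ and $t$. As $z\notin v(\Su)$, a chord of the first family and a chord of the second have no common endpoint. If they meet, they do so at a single interior point, and their endpoints are interlaced. In that case the two original arcs meet as well, at a point of $v^{-1}(z)$. Different pairs of arcs give different points, so $\mul(v^\sharp,z)\leq\mul(v,z)$. By Remark \ref{rem:index}, $z$ is a simple value of $v^\sharp$, and the statement follows.
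\end{proof}

We call a continuous function $f:D\to\R$ \emph{ruled} if every point of $D$ lies in a closed triangle, possibly degenerate, which has its vertices on $\Su$ and on which $f$ is constant. Straightenings are ruled, by Carath\'eodory's theorem. A uniform limit of ruled functions is ruled, since the vertices converge along a subsequence. We keep track of this property for use in Section \ref{sec:null}.

\begin{prop}\label{prop:disk}
Let $\Sigma=D$, let $k$ be admissible for $\gamma$, and let $\omega^1,\omega^2$ be as in Theorem \ref{thm:mult}. There is a filling $u$ which satisfies \eqref{eq:modulus} and $\smul(u,\cdot)\leq k$, and such that both components of $u\circ T^{-1}$ are ruled.
\end{prop}

\begin{proof}
Let $\K$ be the set of fillings $u$ which satisfy \eqref{eq:modulus} and for which $u\circ T^{-1}$ has ruled components. By the Arzel\`a--Ascoli theorem, $\K$ is compact in $C^0(D;\R^2)$.

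\textit{Step 1:} Let $P\subset\{k<\infty\}$ be finite, possibly empty. We show that some $u\in\K$ satisfies $\smul(u,\cdot)\leq k$ on $P$. By Lemma \ref{lem:words}(b) there are smooth maps $v_j$ with $\eps_j:=\max_{\Su}|v_j-\gamma|\to0$, for which each $z\in P$ is a regular value with at most $k(z)$ preimages. Set $u_j:=v_j^\sharp\circ T$. By Proposition \ref{prop:straight}, $\smul(u_j,\cdot)\leq k$ on $P$.

Let $\overline\omega$ be a common modulus of the curves $v_j|_{\Su}$. Then $\min\{\overline\omega,\omega^l+2\eps_j\}$ is a modulus of $v_j^l|_{\Su}$. By \eqref{eq:sharp} the maps $u_j$ are equicontinuous and equibounded, and the limit $u$ of a uniformly convergent subsequence belongs to $\K$. Lemma \ref{lem:smul}(a) gives $\smul(u,\cdot)\leq k$ on $P$.

\textit{Step 2:} For $z\in\R^2$ let $\K_z:=\{u\in\K\mid\smul(u,z)\leq k(z)\}$. These sets are closed by Lemma \ref{lem:smul}(a), and any finitely many of them have a common point by Step 1. Since $\K$ is compact, $\bigcap_{z\in\R^2}\K_z\neq\varnothing$.
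\end{proof}

If $\gamma$ is $\omega$-continuous, we can take $\omega^1=\omega^2=\omega$, and \eqref{eq:modulus} gives
\[
|u(x)-u(y)|\leq\sqrt2\,\omega\big(\tfrac\pi2|x-y|\big)\leq\tfrac{\pi}{\sqrt2}\,\omega(|x-y|).
\]
This proves Theorem \ref{thm:mult} for $\Sigma=D$. By a bi-Lipschitz change of variables it follows for any other Riemannian disk.

\subsection{Upper bound for the other surfaces}

Assume that $\Sigma$ is not a disk. A \emph{cut system} is a finite family of disjoint smooth embedded arcs, meeting $\partial\Sigma$ exactly at their endpoints and transversally, such that cutting $\Sigma$ along them gives one disk. Each cut raises the Euler characteristic by one, so all cut systems have the same number $m\geq1$ of arcs. The next lemma provides a cut system whose image has controlled length, however large $P$ is.

\begin{lemma}\label{lem:cut}
Let $v:\Sigma\to\R^2$ be smooth, and assume that $\gamma:=v|_{\partial\Sigma}$ is not constant. Let $P=\{P_1,\dots,P_n\}$ consist of regular values of $v$, and let $k_i:=\mul(v,P_i)$. Then there are a cut system $\alpha_1,\dots,\alpha_m$ and a filling $w$ of $\gamma$ of type $k$ over $P$, such that each $w|_{\alpha_j}$ is a polygonal path in $\R^2\setminus P$ of length at most $4\diam\Gamma$.
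\end{lemma}

\begin{proof}
We use the notation of Subsection \ref{sec:words}. Apply Sard's theorem to $(v-P_i)/|v-P_i|$ and to its restriction to $\partial\Sigma$. It shows that for almost every center $o$ both $v$ and $\gamma$ are transversal to all the half-lines $R_i$. We choose such a center within distance $\diam\Gamma$ of $\Gamma$.

The sets $v^{-1}(R_i)$ are disjoint compact $1$-manifolds, and the boundary of $v^{-1}(R_i)$ is $v^{-1}(P_i)\cup\gamma^{-1}(R_i)$. Call \emph{bridge} a component of $v^{-1}(R_i)$ with both endpoints on $\partial\Sigma$. Call \emph{free} the points of $\gamma^{-1}(R_i)$ which are not endpoints of bridges. The free points of $\gamma^{-1}(R_i)$ are joined to distinct points of $v^{-1}(P_i)$, so there are at most $k_i$ of them.

Thicken the bridges to thin disjoint strips, with short sides on $\partial\Sigma$, each of which meets $v^{-1}(\bigcup_iR_i)$ only along its bridge. Then $v$ maps the strips into $\R^2\setminus P$ and their long sides into $O$. The closure of the rest of $\Sigma$ is a finite union of compact surfaces with boundary, and each of their boundary circles contains an arc of $\partial\Sigma$. We can therefore cut each of them into a disk along disjoint arcs with endpoints in $\gamma^{-1}(O)$. These arcs and the long sides of the strips form a family $\mathcal F$ of disjoint arcs, which cuts $\Sigma$ into finitely many disks.

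Set $w:=\gamma$ on $\partial\Sigma$. On an arc of $\mathcal F$ with endpoints $a,b$, let $w$ run along the segment from $\gamma(a)$ to $o$ and then along the segment from $o$ to $\gamma(b)$. This path lies in $O$, and its length is at most $4\diam\Gamma$. We now extend $w$ to the disks.

Since $O$ is simply connected, on the boundary of a strip $w$ is homotopic to $v$ in $\R^2\setminus P$. Hence it extends to the strip with values in $\R^2\setminus P$. On the boundary of any other disk, $w$ meets the half-lines only at free points, where it crosses them transversally. So this loop is represented by a word with one letter $\sigma_i^{\pm1}$ for each free point of $\gamma^{-1}(R_i)$ on it. By Lemma \ref{lem:words}(a), it extends to the disk in such a way that each $P_i$ is a simple value with at most that number of preimages. The resulting filling $w$ is of type $k$ over $P$.

Finally, consider the connected graph which has a vertex for each disk and an edge for each arc of $\mathcal F$. Gluing the disks along the edges of a spanning tree gives one disk. So the arcs of $\mathcal F$ outside this tree form a cut system.
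\end{proof}

\begin{prop}\label{prop:surface}
There is $C=C(\Sigma)$ with the following property. Let $v:\Sigma\to\R^2$ be smooth, let $\gamma:=v|_{\partial\Sigma}$ be $\omega$-continuous, and let $P$ be a finite set of regular values of $v$. Then $\gamma$ has a $C\omega$-continuous filling $u$ with $\smul(u,z)\leq\mul(v,z)$ for all $z\in P$.
\end{prop}

\begin{proof}
If $\gamma$ is constant, we take the constant filling. Otherwise let $k$, $\alpha_j$ and $w$ be given by Lemma \ref{lem:cut}. Below, $C$ denotes various constants depending only on $\Sigma$.

\textit{Step 1: reduction to finitely many cut systems.} Up to homeomorphism, a surface with a cut system is determined by the way in which $2m$ sides of a $4m$-gon are identified in pairs. So there are finitely many cut systems up to homeomorphisms of $\Sigma$. The homeomorphisms which map each boundary circle to itself and preserve its direction form a subgroup of finite index. We can thus fix a finite list of cut systems, depending only on $\Sigma$, such that $\alpha_j=\phi(\beta_j)$ for some system $\beta_1,\dots,\beta_m$ of the list and some $\phi$ in this subgroup.

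Let $G:=\partial\Sigma\cup\beta_1\cup\dots\cup\beta_m$. This is a connected graph whose vertices are the endpoints of the $\beta_j$, and its length distance is at most $Cd$. The cut surface, with its length distance, is bi-Lipschitz equivalent to $D$. We fix such an identification for each system of the list, and we denote by $q:D\to\Sigma$ the gluing map. It sends $\Su$ onto $G$, and the interior of $D$ homeomorphically onto $\Sigma\setminus G$.

\textit{Step 2: filling a reparametrization of $\gamma$.} Let $\psi$ be the homeomorphism of $\partial\Sigma$ obtained by reparametrizing $\phi$ with constant speed on each boundary edge of $G$. The lengths of these edges are bounded from below, so $\psi$ is $C$-Lipschitz. Define $\eta:G\to\R^2\setminus P$ as $\gamma\circ\psi$ on $\partial\Sigma$, and as the constant speed reparametrization of $w\circ\phi|_{\beta_j}$ on $\beta_j$. Then $\eta$ is homotopic to $w\circ\phi|_G$ in $\R^2\setminus P$. Since $w\circ\phi\circ q$ is of type $k$ over $P$, Lemma \ref{lem:words}(a) gives
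\[
k\in\Ad_D(\eta\circ q|_{\Su};P).
\]
For $x,y\in\beta_j$ the concavity of $\omega$ yields
\[
|\eta(x)-\eta(y)|\leq C\,d(x,y)\diam\Gamma\leq C\,d(x,y)\,\omega(\diam\Sigma)\leq C\,\omega(d(x,y)).
\]
Thus $\eta$ is $C\omega$-continuous on each edge, hence on $G$, and $\eta\circ q|_{\Su}$ is $C\omega$-continuous.

Apply Proposition \ref{prop:disk} to this curve and to the admissible function which equals $k_i$ at $P_i$ and $\infty$ elsewhere. We obtain a $C\omega$-continuous filling with stable multiplicity at most $k_i$ at $P_i$. It has the form $u_0\circ q$, where $u_0:\Sigma\to\R^2$ extends $\eta$. By Lemma \ref{lem:smul}(c), $\smul(u_0,P_i)\leq k_i$. Moreover $u_0$ is $C\omega$-continuous. To see this, take a shortest path in $\Sigma$. If it misses $G$, it lifts to the cut surface. Otherwise divide it at its first and last points in $G$: the two outer parts lift to the cut surface, and for the middle part we use the modulus of $\eta$.

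\textit{Step 3: restoring the parametrization.} The map $\psi$ preserves each boundary circle and its direction. Parametrize each circle by arc length, choose a lifting of $\psi$ to $\R$ whose displacement is at most twice the length of the circle, and interpolate linearly with the identity. This gives a $C$-Lipschitz homotopy $\Psi:\partial\Sigma\times[0,1]\to\partial\Sigma$ from $\psi$ to the identity.

Attach the collar $\partial\Sigma\times[0,1]$ to $\Sigma$ along $\partial\Sigma\times\{0\}$, and extend $u_0$ by $\gamma\circ\Psi$. The extension is $C\omega$-continuous. Its values on the collar lie in $\Gamma$, which misses $P$. So by Lemma \ref{lem:smul}(c) the stable multiplicities at $P$ do not change. We obtain $u$ by composing with a fixed bi-Lipschitz homeomorphism from $\Sigma$ onto the enlarged surface, which sends $a\in\partial\Sigma$ to $(a,1)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:mult}]
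Let $C$ be the constant of Proposition \ref{prop:surface}, and let $\K$ be the compact set of $C\omega$-continuous fillings of $\gamma$. Let $k$ be admissible and let $P\subset\{k<\infty\}$ be finite. Take smooth maps $v_j$ as in Lemma \ref{lem:words}(b), and put $\eps_j:=\max_{\partial\Sigma}|v_j-\gamma|$. If $\overline\omega$ is a common modulus of their boundary values, then $v_j|_{\partial\Sigma}$ has modulus $\omega_j:=\min\{\overline\omega,\omega+2\eps_j\}$. Proposition \ref{prop:surface} gives $C\omega_j$-continuous maps $u_j$, equal to $v_j$ on $\partial\Sigma$, with $\smul(u_j,\cdot)\leq k$ on $P$. A subsequence converges to some $u\in\K$, and $\smul(u,\cdot)\leq k$ on $P$ by Lemma \ref{lem:smul}(a). The finite intersection property now gives (iii), as in Step 2 of Proposition \ref{prop:disk}.
\end{proof}

\subsection{The value of the area}

\begin{proof}[Proof of Theorem \ref{thm:area}]
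Let $\omega$ be a modulus of $\gamma$, and let $\K$ be the compact set of its $C(\Sigma)\omega$-continuous fillings.

\textit{Step 1: existence of a minimizer and proof of \eqref{eq:integral}.} For every filling $u$ the function $\smul(u,\cdot)$ is Borel and admissible, and its integral is $L(u)$, by Propositions \ref{prop:lower} and \ref{prop:lebesgue}. For every Borel admissible $k$, Theorem \ref{thm:mult} gives $u\in\K$ with $L(u)\leq\int k\,dz$. Hence
\[
\A_\Sigma(\gamma)=\inf_k\int_{\R^2}k\,dz=\inf_{u\in\K}L(u).
\]
The last infimum is attained at some $u$, because $L$ is lower semicontinuous. The middle one is then attained at $k=\smul(u,\cdot)$. If $\gamma$ is Lipschitz, we can take $\omega$ linear. Then $u$ is Lipschitz, and we recall that $L=A$ on Lipschitz maps.

\textit{Step 2: proof of \eqref{eq:lattice}.} Let $a(h):=h^2\min_\xi\|\gamma\|_{Q\cap(\xi+h\Z^2)}$. If $k$ is Borel and admissible, then $a(h)\leq h^2\sum_{z\in\xi+h\Z^2}k(z)$ for every $\xi$. Averaging over $\xi\in[0,h)^2$ and using Step 1, we get $a(h)\leq\A_\Sigma(\gamma)$ for all $h>0$.

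Let $h_j\to0$ be such that $a(h_j)\to\liminf_{h\to0}a(h)$. Choose sets $\Lambda_j=Q\cap(\xi_j+h_j\Z^2)$ and strings $k_j\in\Ad_\Sigma(\gamma;\Lambda_j)$ which attain $a(h_j)$. Extended by $\infty$ outside $\Lambda_j$, the string $k_j$ is an admissible function. So there is $u_j\in\K$ with $\smul(u_j,\cdot)\leq k_j$ on $\Lambda_j$, and we may assume that $u_j\to u\in\K$. Let $\widetilde k_j$ be equal to $k_j(p)$ on $p+[0,h_j)^2$ for $p\in\Lambda_j$, and to zero elsewhere. By Lemma \ref{lem:smul}(a), $\smul(u,z)\leq\liminf_j\widetilde k_j(z)$ at every interior point $z$ of $Q$. Fatou's lemma gives
\[
\int_Q\smul(u,z)\,dz\leq\liminf_j\int_{\R^2}\widetilde k_j\,dz=\lim_ja(h_j).
\]
Let $\Pi$ be the nearest point projection onto $Q$. The map $\Pi\circ u$ is a filling of $\gamma$, and its stable multiplicity vanishes outside $Q$. At an interior point $z$ of $Q$ it is at most $\smul(u,z)$, because composing a map with $\Pi$ changes neither the preimages of $z$ nor their indices. Thus $\A_\Sigma(\gamma)\leq L(\Pi\circ u)\leq\lim_ja(h_j)$.

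\textit{Step 3: proof of \eqref{eq:relax}.} If $\gamma_j\to\gamma$ uniformly, the $\gamma_j$ have a common modulus. By Step 1 they have equicontinuous minimizers, a subsequence of which converges to a filling of $\gamma$. Since $L$ is lower semicontinuous, so is $\A_\Sigma$, and $\leq$ holds in \eqref{eq:relax}. Conversely, if $u$ is a filling and $v_j\to u$ are Lipschitz maps, then $v_j|_{\partial\Sigma}\to\gamma$ and $\A_\Sigma(v_j|_{\partial\Sigma})\leq A(v_j)$. By \eqref{eq:lebesgue}, the right-hand side of \eqref{eq:relax} is at most $L(u)$.
\end{proof}

\section{The case of a negligible image $\Gamma$}\label{sec:null}

Let $\gamma:\partial\Sigma\to\R^2$ be continuous. Let $U_0$ be the unbounded component of $\R^2\setminus\Gamma$, let $U_1,U_2,\dots$ be the bounded ones, and choose $P_i\in U_i$ for $i\geq1$. We write $\Ad^n:=\Ad_\Sigma(\gamma;\{P_1,\dots,P_n\})$ and
\[
\A^n_\Sigma(\gamma):=\min_{k\in\Ad^n}\sum_{i=1}^nk_i|U_i|.
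\]
We denote by $\Ad^\infty$ the set of sequences $(k_i)_{i\geq1}$ in $\N$ with $(k_1,\dots,k_n)\in\Ad^n$ for all $n$. If the components are finitely many, the sequences are finite and a limit in $n$ stands for the last term. The following statement contains Theorem \ref{thm:intro1}.

\begin{theorem}\label{thm:null}
For every continuous $\gamma:\partial\Sigma\to\R^2$,
\begin{equation}\label{eq:null}
\lim_n\A_\Sigma^n(\gamma)=\min_{k\in\Ad^\infty}\sum_{i\geq1}k_i|U_i|\leq\A_\Sigma(\gamma),
\end{equation}
with equality if $|\Gamma|=0$.

Suppose that $\Sigma=D$, $|\Gamma|=0$ and $\A(\gamma)<\infty$, and let $(k_i)$ attain the minimum. Then there is a minimizer $u$ of \eqref{eq:problem} which satisfies \eqref{eq:modulus} and $\mul(u,\cdot)=k_i$ almost everywhere in $U_i$, for every $i\geq1$.
\end{theorem}

The proof uses two lemmas. The first one shows that one puncture in each bounded component is enough.

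\begin{lemma}\label{lem:spread}
The sets $\Ad^n$ do not depend on the choice of the points $P_i\in U_i$. If $(k_i)\in\Ad^\infty$, then the function equal to $k_i$ on $U_i$ for $i\geq1$, to $0$ on $U_0$, and to $\infty$ on $\Gamma$ is admissible.
\end{lemma}

\begin{proof}
Let $(k_1,\dots,k_n)\in\Ad^n$ and put $k_0:=0$. By Lemma \ref{lem:words}(a) there is a filling $u$ of this type over $\{P_1,\dots,P_n\}$, which is a local homeomorphism near the preimages of these points. So for $i=1,\dots,n$ all the points of a small ball $B_i\subset U_i$ around $P_i$ are simple values with at most $k_i$ preimages. The same holds for $i=0$, if $B_0\subset U_0$ is a ball disjoint from $u(\Sigma)$.

Let $Z\subset U_0\cup\dots\cup U_n$ be finite. Each $U_i$ is open and connected, so there is a homeomorphism $\theta$ of $\R^2$, equal to the identity on $\Gamma$, with $Z\cap U_i\subset\theta(B_i)$ for all $i\leq n$. Then $\theta\circ u$ is a filling of $\gamma$ for which each point of $Z\cap U_i$ is a simple value with at most $k_i$ preimages. Both assertions follow from Lemma \ref{lem:words}(a).
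\end{proof}

The second lemma shows that, for the fillings of Proposition \ref{prop:disk}, the stable multiplicity counts the actual preimages of almost every point outside $\Gamma$.

\begin{lemma}\label{lem:ruled}
Let $u=(f,g):D\to\R^2$ have ruled components. Then $\smul(u,z)=\mul(u,z)$ for all $z\notin u(\Su)$ outside a countable union of horizontal and vertical lines.
\end{lemma}

\begin{proof}
Let $N_f$ be the set of values of $f$ at its interior local extrema, strict or not. Each of them is the supremum or the infimum of $f$ on a rational ball, so $N_f$ is countable. Call \emph{$f$-chord} a chord of $\Su$ on which $f$ is constant.

We claim that an interior point $x$ with $f(x)\notin N_f$ lies on exactly one $f$-chord. It lies on at least one, since $f$ cannot be equal to $f(x)$ on a non-degenerate triangle. Suppose that two $f$-chords cross at $x$. A triangle with vertices on $\Su$ which misses both chords has its vertices in one of the four open arcs between their endpoints. It therefore misses the quadrilateral spanned by these endpoints. As $f$ is ruled, it follows that $f=f(x)$ on this quadrilateral, contradicting $f(x)\notin N_f$. This proves the claim. By compactness, any $f$-chords through points converging to $x$ converge to the $f$-chord through $x$. The same facts hold for $g$.

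Let $z=(s,t)\notin u(\Su)$ with $s\notin N_f$ and $t\notin N_g$, and let $x\in u^{-1}(z)$. Let $\ell$ be the $f$-chord and $\lambda$ the $g$-chord through $x$. They are distinct, because $z\notin u(\Su)$, so they cross transversally at $x$. Since $x$ is not a local extremum, $f$ takes values larger and smaller than $s$ arbitrarily near $x$. By continuity these values can be chosen outside $N_f$. Hence there are $f$-chords $\ell^\pm$ arbitrarily close to $\ell$ on which $\pm(f-s)>0$. Likewise there are $g$-chords $\lambda^\pm$ arbitrarily close to $\lambda$ on which $\pm(g-t)>0$. These four chords bound a quadrilateral contained in any prescribed neighborhood of $x$. By the Poincar\'e--Miranda theorem, every map sufficiently close to $u$ takes the value $z$ in it. Applying this to any finite subset of $u^{-1}(z)$, we get $\smul(u,z)\geq\mul(u,z)$.

For the opposite inequality we may assume that $u^{-1}(z)$ is finite. Then $\{f=s\}$ coincides with $\ell$ near $x$. Otherwise other $f$-chords of level $s$ would converge to $\ell$, and they would cut $\lambda$ at points of $u^{-1}(z)\setminus\{x\}$ converging to $x$. By Remark \ref{rem:index}, $z$ is a simple value, so $\smul(u,z)\leq\mul(u,z)$.
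\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
\textit{Step 1: the equality in \eqref{eq:null}.} Strings in $\Ad^{n+1}$ restrict to strings in $\Ad^n$. Hence $\A^n_\Sigma(\gamma)$ is non-decreasing, and its limit $M$ is at most $\sum_ik_i|U_i|$ for each $k\in\Ad^\infty$.

Suppose that $M<\infty$, and take an optimal string for each $n$. Its $i$-th entry is at most $M/|U_i|$. Along a diagonal subsequence each entry is eventually constant, and the limit is a sequence $k\in\Ad^\infty$ with $\sum_ik_i|U_i|\leq M$.

If $M=\infty$ we only need $\Ad^\infty\neq\varnothing$, and it suffices to extend each string in $\Ad^n$ to a string in $\Ad^{n+1}$. Take a filling $u$ as in Lemma \ref{lem:words}(a), and $\rho>0$ with $B_{3\rho}(P_{n+1})\subset U_{n+1}$. Let $v$ be a smooth map with $|v-u|<\rho$ which has $P_{n+1}$ as a regular value. With $\chi$ as in \eqref{eq:cutoff}, the filling $u+\chi(u-P_{n+1})(v-u)$ has $P_{n+1}$ as a simple value, and nothing has changed over $P_1,\dots,P_n$.

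\textit{Step 2: comparison with $\A_\Sigma(\gamma)$.} Let $k$ be Borel and admissible, with finite integral. By Lemma \ref{lem:spread} we may choose each $P_i$ to be a minimum point of $k$ in $U_i$. Then $(k(P_i))\in\Ad^\infty$ and $\sum_ik(P_i)|U_i|\leq\int k\,dz$. By \eqref{eq:integral} this proves the inequality in \eqref{eq:null}. If $|\Gamma|=0$ and $(k_i)\in\Ad^\infty$, the admissible function of Lemma \ref{lem:spread} has integral $\sum_ik_i|U_i|$. So \eqref{eq:integral} gives the opposite inequality.

\textit{Step 3: the number of preimages.} Under the last assumptions, apply Proposition \ref{prop:disk} to the admissible function of Lemma \ref{lem:spread}. The resulting filling satisfies
\[
\A(\gamma)\leq L(u)=\int_{\R^2}\smul(u,z)\,dz\leq\sum_{i\geq1}k_i|U_i|=\A(\gamma)<\infty.
\]
Thus $u$ is a minimizer and $\smul(u,\cdot)=k_i$ almost everywhere in $U_i$. Lemma \ref{lem:ruled}, applied to $u\circ T^{-1}$, allows us to replace $\smul$ by $\mul$.
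\end{proof}

Finally we show that the hypothesis $|\Gamma|=0$ cannot be dropped. Let $\alpha$ and $\beta$ be two circles, with $\beta$ inside $\alpha$ and tangent to it at a point $o$. Let $\gamma_0$ start at $o$ and run once counterclockwise along $\alpha$, and then once counterclockwise along $\beta$.

\begin{prop}\label{prop:example}
Let $\theta$ be a homeomorphism of $\R^2$, let $\gamma:=\theta\circ\gamma_0$ and $J:=\theta(\beta)$. Let $U_2$ be the interior of $J$, and $U_1$ the other bounded component of $\R^2\setminus\Gamma$. Then
\[
\A^2(\gamma)=|U_1|+2|U_2|,\qquad\A(\gamma)=|U_1|+2|U_2|+|J|.
\]
In particular the inequality in \eqref{eq:null} can be strict.
\end{prop}

\begin{proof}
Consider a filling $u$ which sends a chord of $D$ to $\theta(o)$, and maps the two remaining open parts of $D$ homeomorphically onto the interiors of $\theta(\alpha)$ and of $J$. Its stable multiplicity is at most $i$ on $U_i$, for $i=0,1,2$. By lower semicontinuity it vanishes on $\theta(\alpha)=\partial U_0$, and it is at most $1$ on $J\subset\partial U_1$. Hence $(1,2)\in\Ad^2$ and $\A(\gamma)\leq|U_1|+2|U_2|+|J|$.

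The winding number of $\gamma$ around a point of $U_i$ is $\pm i$. So every string in $\Ad^2$ has $k_i\geq i$, which gives the value of $\A^2(\gamma)$, and every admissible function is at least $i$ on $U_i$.

Now take two points $p_1,p_2\in\beta\setminus\{o\}$, in the order in which $\gamma_0$ meets them, and use $o$ as the center. The half-line $R_i$ crosses $\alpha$ once and meets $\beta$ only at $p_i$. So the pattern of $\gamma_0$ is $\sigma_1\sigma_2\sigma_1^*\sigma_2^*$. For this word to be trivial both free exponents must be $-1$, but $\sigma_1\sigma_2\sigma_1^{-1}\sigma_2^{-1}\neq1$. Therefore
\[
(0,0)\notin\Ad_D(\gamma_0;\{p_1,p_2\})=\Ad_D(\gamma;\{\theta(p_1),\theta(p_2)\}).
\]
It follows that an admissible function for $\gamma$ vanishes at no more than one point of $J\setminus\{\theta(o)\}$, and \eqref{eq:integral} gives $\A(\gamma)\geq|U_1|+2|U_2|+|J|$.

There are Jordan curves of positive measure \cite{Osgood}, so by the Schoenflies theorem $\theta$ can be chosen with $|J|>0$.
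\end{proof}

\end{document}
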